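\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Non-Golod rings of any Massey order]{Non-Golod rings with trivial Massey products up to any given order}
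\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 3$ and over every field, we construct a monomial ring whose Koszul homology has a nonzero $r$-ary Massey product, while all products of smaller arity vanish. Such a ring exists in $n$ variables if and only if $n\geq 2r-1$. For $r=3$ this recovers the existence of Katth\"an's example in five variables.

We also obtain such rings of regularity $r+2$, and Stanley--Reisner rings of $(r+1)$-dimensional complexes on $3r$ vertices. These values are optimal. In particular, Katth\"an's regularity bound is sharp for every $r$.

Finally, we show that for graded rings in general there is no bound in terms of regularity: every $r$ occurs for a Koszul algebra of regularity two. This answers a question of Katth\"an in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$. We consider rings $R=S/\af$, where $S$ is a standard graded polynomial ring over $\kk$ in $n$ variables, $\mf$ is its irrelevant ideal, and $\af\subseteq\mf^2$ is homogeneous. Write $K_R$ for the Koszul complex of $R$ on the variables. Serre's inequality
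\[
\sum_{j\geq 0}\dim_\kk\Tor^R_j(\kk,\kk)\,t^j\;\leq\;\frac{(1+t)^n}{1-\sum_{j\geq 1}\dim_\kk H_j(K_R)\,t^{j+1}}
\]
holds coefficientwise, and the \emph{Golod rings} are those for which it is an equality. Following \cite{Ka}, we say that $R$ satisfies $(B_r)$ if, for $2\leq k\leq r$, every $k$-ary Massey product of classes in $H_{>0}(K_R)$ is defined and equals $\{0\}$. By Golod's theorem \cite{Go}, a ring is Golod exactly when it satisfies $(B_r)$ for all $r$. We call the least $r$ for which $(B_r)$ fails the \emph{Massey order} of $R$. Golod rings have Massey order $\infty$.

Berglund and J\"ollenbeck \cite{BJ} asserted that a monomial ring has Massey order $2$ or $\infty$. This holds for certain classes of ideals, see \cite{Fr} and \cite[Theorem 6.3]{Ka}. Katth\"an \cite[Theorem 3.1]{Ka} disproved it in general with a monomial ring of Massey order $3$ in five variables, and Roos found a non-monomial example in four variables (see \cite[\S 6.3]{Ka}). We know of no earlier example of finite Massey order larger than $3$. In the other direction there is the following restriction.

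\begin{theorem}[{\cite[Theorem 4.1 and Proposition 4.4]{Ka}}]\label{thm:kat}
Let $R$ be a monomial ring of finite Massey order $r\geq 3$. Then $\reg R\geq r+2$. Moreover, an $r$-ary Massey product vanishes if one of its factors lies in $H_p(K_R)_{p+1}$ for some $p$.
\end{theorem}

Katth\"an asked whether the regularity bound extends to all homogeneous ideals \cite[Question 6.1]{Ka}. We show that every Massey order occurs, and we determine how small the ring can be.

\begin{theorem}\label{thm:all}
Let $\kk$ be any field and $r\geq 3$. Each of the following classes contains rings of Massey order $r$. The table gives the exact minimum of each invariant over these rings.
\begin{center}
\begin{tabular}{l|ccc}
 & number of variables & $\reg R$ & $\pdim_S R$\\ \hline
graded rings & $2r-2$ & $2$ & $2r-2$\\
monomial rings & $2r-1$ & $r+2$ & $2r-2$\\
Stanley--Reisner rings & $3r$ & $r+2$ & $2r-2$
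\end{tabular}
\end{center}
The least dimension of a simplicial complex whose Stanley--Reisner ring has Massey order $r$ is $r+1$.
\end{theorem}

So the bound of Theorem \ref{thm:kat} is sharp for every $r$, and it has no analogue for general graded rings. The examples of regularity two can be chosen to be Koszul, or to satisfy $\mf^3R=0$.

The Koszul complex of a Stanley--Reisner ring $\kk[\Delta]$ models the cochains of the moment-angle complex $\mathcal Z_\Delta$ \cite[\S 4.5]{BP}. Nontrivial Massey products of every arity were found in this setting by Limonchenko \cite{Li} and by Grbi\'c and Linton \cite{GL}. Those constructions control the products of the chosen classes, whereas we need all shorter products of all classes to vanish. Starting from Katth\"an's ideal, Limonchenko and Panov \cite{LP} gave a minimally non-Golod complex of Massey order $3$. Corollary \ref{cor:main} provides one for every $r$.

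Section \ref{sec:prelim} collects the tools we need. Section \ref{sec:example} treats an explicit monomial ideal of optimal regularity, and Section \ref{sec:vars} settles the number of variables. The Koszul algebras are built in Section \ref{sec:koszul}. In Section \ref{sec:remarks} we deduce Theorem \ref{thm:all} and state what remains open.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Av} for Golod rings and differential graded algebras (DGAs), and to \cite[Chapter 5]{BH} for Stanley--Reisner rings.

\subsection{Massey products and rows}
Our DGAs have a homological degree $|a|$ and an internal degree $\deg a$. We put $\row a:=\deg a-|a|$, which is the row of the Betti diagram. The differential raises the row by one, and $H_{>0}(K_R)$ lies in the rows $1,\dots,\reg R$.

A \emph{defining system} for classes $h_1,\dots,h_k$ of positive homological degree is a family $a_{ij}$, for $1\leq i\leq j\leq k$ and $(i,j)\neq(1,k)$, such that $a_{ii}$ is a cycle representing $h_i$ and
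\[
da_{ij}=\sum_{l=i}^{j-1}\bar a_{il}\,a_{l+1,j},\qquad\text{where }\bar a=(-1)^{|a|+1}a .
\]
Its \emph{value} is the class of $\sum_{l=1}^{k-1}\bar a_{1l}a_{l+1,k}$, and the Massey product $\mu_k(h_1,\dots,h_k)$ is the set of all values. In a homogeneous defining system we have $\row a_{ij}=1+\sum_{l=i}^j(\row h_l-1)$, and the value $h$ satisfies
\begin{equation}\label{eq:deg}
|h|=\sum_l|h_l|+k-2,\qquad \row h=2+\sum_l(\row h_l-1).
\end{equation}
In particular, $h$ lies in a strictly higher row than each $h_l$.

We use two facts due to May \cite{Ma}, in the form of \cite[Lemma 2.1 and Proposition 2.2]{Ka}. First, under $(B_{k-1})$ every $k$-ary Massey product is defined and has exactly one element. Second, a map of DGAs sends Massey products into Massey products, and a quasi-isomorphism preserves the Massey order. If $\theta$ is an $R$-regular sequence of linear forms, then the natural map $K_R\to K_{R/(\theta)}$ is a quasi-isomorphism of DGAs. Hence passing to $R/(\theta)$, or to a polarization, changes neither the Massey order nor the graded Betti numbers.

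\begin{lemma}\label{lem:hom}
Let $A$ be a DGA of finite Massey order $k$. Then some homogeneous defining system for $k$ nonzero homogeneous classes has a nonzero value.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $H_{>0}(A)$ and homogeneous cycles $\gamma(h)$ representing its elements. Using $(B_{k-1})$ and induction on $j$, choose homogeneous elements $\gamma(h_1,\dots,h_j)$, for all tuples of basis elements with $2\leq j<k$, such that
\begin{equation}\label{eq:gamma}
d\gamma(h_1,\dots,h_j)=\sum_{l=1}^{j-1}\overline{\gamma(h_1,\dots,h_l)}\,\gamma(h_{l+1},\dots,h_j).
\end{equation}
Suppose that for $j=k$ the right side is always a boundary. Extending $\gamma$ multilinearly, we see that every $k$-ary Massey product contains zero. These products have only one element, so $(B_k)$ holds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $s\geq 2$ and $\reg R\leq s$. Let $R'=R/\mf^{s+1}R$, or let $R=\kk[\Delta]$ and let $R'$ be the Stanley--Reisner ring of the $(s-1)$-skeleton of $\Delta$. Then $R$ and $R'$ have the same Massey order.
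\end{lemma}

\begin{proof}
The map $K_R\to K_{R'}$ is the quotient by the rows above $s$. (In the second case this is true in squarefree multidegrees, which carry all the homology.) So on homology it is injective, it is bijective in the rows below $s$, and $\reg R'\leq s$.

Let $k$ be the smaller of the two Massey orders, and assume $k<\infty$. The $k$-ary products of both rings are single-valued. A nonzero one for $R$ stays nonzero for $R'$ by injectivity. If $R'$ has a nonzero one, we may take its factors homogeneous. By \eqref{eq:deg} they lie in rows below $s$, so they lift to $R$, and the product of the lifts is nonzero. Thus both orders equal $k$.
\end{proof}

\subsection{Monomial rings and splittings}
Let $\af$ be a monomial ideal. We write multidegrees as monomials. A \emph{Betti degree} is a pair $(p,u)$ with $p\geq 1$ and $H_p(K_R)_u\neq0$. Its row is $\deg u-p$. By the Taylor resolution, $u$ is a least common multiple of generators of $\af$.

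For $k\geq2$, a \emph{$k$-splitting} of a Betti degree $(p,u)$ is a tuple of Betti degrees $(p_1,u_1),\dots,(p_k,u_k)$ such that
\[
u_1,\dots,u_k\text{ are pairwise coprime},\qquad u=u_1\cdots u_k,\qquad p=\sum_l p_l+k-2 .
\]
The rows in a splitting obey \eqref{eq:deg}. The next observation is standard, compare \cite[\S 5]{Ka} and \cite[\S 3]{BCD}.

\begin{lemma}\label{lem:split}
A monomial ring of finite Massey order $k$ has a nonzero $k$-ary Massey product of multihomogeneous classes with pairwise coprime multidegrees. In particular, it has a $k$-splitting.
\end{lemma}

\begin{proof}
Let $T$ be the Taylor resolution. The DGA $T\otimes_S\kk$ is joined to $K_R$ by multigraded quasi-isomorphisms of DGAs \cite[\S 2.2]{Ka}. In it, two elements whose multidegrees are not coprime have product zero. Run the proof of Lemma \ref{lem:hom} in $T\otimes_S\kk$, with multihomogeneous choices. We may take $\gamma(h_1,\dots,h_j)=0$ whenever the multidegrees of the $h_l$ are not pairwise coprime, because by induction the right side of \eqref{eq:gamma} is then zero.
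\end{proof}

For a set $\sigma$ of variables let $m_\sigma$ be their product. For a monomial $u$ with support $V$ put
\[
L(u)=L_\af(u):=\{\sigma\subseteq V : m_\sigma\, u/m_V\notin\af\}.
\]
This is a simplicial complex, possibly void. The elements $\el{\sigma}_u:=(m_\sigma u/m_V)\,e_{V\setminus\sigma}$ with $\sigma\in L(u)$ form a basis of $(K_R)_u$, and $\el{\sigma}_u=0$ for $\sigma\notin L(u)$. For coprime $u,u'$ we have
\[
d\el{\sigma}_u=\sum_{v\in V\setminus\sigma}\pm\el{\sigma\cup\{v\}}_u,\qquad
\el{\sigma}_u\el{\sigma'}_{u'}=\pm\el{\sigma\cup\sigma'}_{uu'} .
\]
Up to signs of the basis elements, $(K_R)_u$ is the reduced cochain complex of $L(u)$. This gives Hochster's formula
\begin{equation}\label{eq:hoch}
H_p(K_R)_u\cong\tilde H^{\#V-p-1}(L(u);\kk).
\end{equation}
Both of our monomial examples use the following defining system.

\begin{lemma}\label{lem:system}
Let $u_1,\dots,u_r$ be pairwise coprime monomials, and put $u_{ij}=u_i\cdots u_j$. Let $\phi_j\subsetneq\supp u_j$ for $1\leq j\leq r$, where $\phi_j=\{y_j\}$ is a single variable for $j<r$. Assume:
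\begin{enumerate}
\item For $i\leq j$ with $(i,j)\neq(1,r)$, the set $\phi_j$ lies in exactly one facet of $L(u_{ij})$. This facet is $\phi_j$ if $i=j$, and $\phi_j\cup\{y_{j-1}\}$ if $i<j$.
\item $\phi_r\cup\{y_l\}\notin L(u_{1r})$ for $l<r-1$.
\end{enumerate}
Then, up to sign, $\el{\phi_r\cup\{y_{r-1}\}}_{u_{1r}}$ represents an $r$-ary Massey product of the classes of the cycles $\el{\phi_j}_{u_j}$.
\end{lemma}

\begin{proof}
Put $a_{jj}=\el{\phi_j}_{u_j}$, which is a cycle by (1), and $a_{ij}=\pm\el{\phi_j}_{u_{ij}}$ for $i<j$. Then $a_{il}a_{l+1,j}=\pm\el{\phi_j\cup\{y_l\}}_{u_{ij}}$, which vanishes for $l<j-1$. So the equation for $a_{ij}$ reduces to $da_{ij}=\bar a_{i,j-1}a_{jj}$. By (1), both sides are $\pm\el{\phi_j\cup\{y_{j-1}\}}_{u_{ij}}$, and we fix the signs by induction on $j-i$. The value is the class of $\bar a_{1,r-1}a_{rr}$.
\end{proof}

\section{An example of optimal regularity}\label{sec:example}

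Fix $r\geq3$ and let $S=\kk[x_1,\dots,x_r,y_1,\dots,y_r]$. We write $[i,j]=\{i,\dots,j\}$ and $[r]=[1,r]$. For $C\subseteq[r]$ put $y_C=\prod_{i\in C}y_i$, and let $Y=y_{[r]}$. Let $\Gamma$ be the cycle with the vertices $x_1,\dots,x_r,y_1,\dots,y_r$, in this cyclic order.

\begin{theorem}\label{thm:main}
Let $\af\subset S$ be generated by the monomials
\begin{itemize}
\item[(a)] $x_i\,y_{[i,j]}\,y_j$ \quad for $1\leq i\leq j\leq r$ with $(i,j)\neq(1,r)$,
\item[(b)] $y_i^2y_j^2$ \quad for $1\leq i\leq j-2\leq r-2$,
\item[(c)] $vwY$ \quad for distinct variables $v,w$ that are not adjacent in $\Gamma$.
\end{itemize}
Then $R=S/\af$ has Massey order $r$, regularity $r+2$ and projective dimension $2r-2$. The Massey product of the classes of $y_1^2e_{x_1},\dots,y_r^2e_{x_r}$ is nonzero. Its degree $(2r-2,U)$, where $U=\prod_ix_iy_i^2$, is the only Betti degree with a splitting.
\end{theorem}

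For instance, for $r=3$ we get
\[
\af=(x_1y_1^2,\ x_2y_2^2,\ x_3y_3^2,\ x_1y_1y_2^2,\ x_2y_2y_3^2,\ y_1^2y_3^2,\ x_1x_3Y,\ x_2y_1Y,\ x_3y_2Y).
\]
The staircase of pairs $x_iy_j$ with one corner removed is taken from Limonchenko's complexes \cite{Li}. The purpose of the factor $y_{[i,j]}$ is to switch off the relation between $x_i$ and $y_j$ as soon as an intermediate index is dropped.

We need three lemmas. For a nonempty $C\subseteq[r]$, let $L_C$ be the flag complex on $\{x_i,y_i:i\in C\}$ whose non-edges are
\[
\{x_i,y_j\}\ \text{ for } i\leq j\text{ with }[i,j]\subseteq C,\qquad \{y_i,y_j\}\ \text{ for } i\leq j-2 .
\]
Put $u_C=\prod_{i\in C}x_iy_i^2$. The generators (a) and (b) only involve pairs of variables that are non-edges of $\Gamma$, so $\af:Y$ is the Stanley--Reisner ideal of $\Gamma$. Hence
\begin{equation}\label{eq:strands}
L(u_C)=L_C\ \text{ for }C\neq[r],\qquad L(U)=\Gamma .
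\end{equation}

\begin{lemma}\label{lem:contr}
If $\#C\geq2$, then $L_C$ is contractible.
\end{lemma}

\begin{proof}
Start with the simplex on $\{x_i:i\in C\}$ and add the vertices $y_j$ in increasing order. The earlier neighbors of $y_j$ are $y_{j-1}$, if $j-1\in C$, and those $x_i$ with $i>j$ or $[i,j]\not\subseteq C$. They are pairwise adjacent, since $[i,j-1]\subseteq C$ implies $[i,j]\subseteq C$. There is at least one of them, since for $j-1\notin C$ every $x_i$ with $i\in C\setminus\{j\}$ qualifies. So each step attaches a simplex along a nonempty face.
\end{proof}

Let $s(u)$ be the number of $y$-variables dividing $u$, and define
\[
\eps(p,u):=\deg u-p-s(u).
\]
Since $s$ is additive on coprime monomials, every splitting satisfies
\begin{equation}\label{eq:eps}
\eps(p,u)=2+\sum_l\bigl(\eps(p_l,u_l)-1\bigr).
\end{equation}
We use $\eps$ in the way that the row is used to show that ideals with a linear resolution are Golod, cf.\ \cite{HRW}.

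\begin{lemma}\label{lem:upper}
Every Betti degree of $R$ other than $(2r-2,U)$ has $\eps\leq1$. Moreover, $R$ has a regular sequence of two linear forms.
\end{lemma}

\begin{proof}
We filter $R$. The submodule $YR$ is $\kk[\Gamma]$, shifted by $Y$. Its Tor groups lie in multidegrees $Ym_\sigma$, where $\eps=\#\sigma-p$. Proper induced subcomplexes of $\Gamma$ have no $\tilde H^1$. So by \eqref{eq:hoch} we have $\eps\leq1$ here, except in degree $(2r-2,U)$.

Next consider $R/YR$. To a monomial that is nonzero in this ring attach the pair $(C,j)$, where $C\subsetneq[r]$ is the set of $i$ such that $y_i$ divides it, and $j$ is the largest index such that $y_j^2$ divides it. We set $j=0$ if there is no such index. Put $g_{C,0}=y_C$ and $F_{C,0}=\{x_1,\dots,x_r\}$. For $j\in C$ put $g_{C,j}=y_Cy_j$ and
\[
F_{C,j}=\{y_l: l\in C\cap\{j-1,j\}\}\cup\{x_i: i>j\text{ or }[i,j]\not\subseteq C\}.
\]
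By (a) and (b), every nonzero monomial with pair $(C,j)$ is $g_{C,j}$ times a monomial in $F_{C,j}$. Conversely, no such product is divisible by a generator of $\af$; for the generators (a) containing $y_{j-1}^2$, use again that $[i,j-1]\subseteq C$ implies $[i,j]\subseteq C$.

Multiplication by a variable outside $F_{C,j}$ kills such a monomial or increases $(\#C,j)$ lexicographically. Hence $R/YR$ has a finite multigraded filtration whose quotients are the polynomial rings $\kk[F_{C,j}]$, shifted by $g_{C,j}$. Each is resolved by a Koszul complex. So its $\Tor_p$ lies in multidegrees $u$ divisible by $y_C$ with
\[
\deg u-p=\deg g_{C,j}\leq\#C+1\leq s(u)+1 .
\]
The first claim now follows from the long exact sequences of Tor.

For the second claim, color the vertices of $\Gamma$ with the vectors $(1,0),(0,1),(1,1)$, so that adjacent vertices get different colors and $x_1,x_2,x_3$ get three different colors. This can be done greedily. If $v$ has the color $(\lambda_v,\lambda'_v)$, put $\theta=\sum_v\lambda_vv$ and $\theta'=\sum_v\lambda'_vv$.

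Each $F_{C,j}$ contains $\{y_{j-1},y_j\}$ or at least two of $x_1,x_2,x_3$. So $\theta,\theta'$ are linearly independent, hence regular, on $\kk[F_{C,j}]$. They are also independent on each edge of $\Gamma$. Thus they form a system of parameters of the Cohen--Macaulay ring $\kk[\Gamma]$, and are regular on it. Being regular on all quotients of the filtration, they are regular on $R$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $(p,u)$ is a Betti degree of $R$ and $Y\nmid u$, then $\eps(p,u)=1$.
\end{lemma}

\begin{proof}
For $0\leq t\leq r$, let $\af_t$ be generated by the monomials (a) and (b) with $j\leq t$, now allowing $(i,j)=(1,r)$. The ideals $\af$ and $\af_r$ contain the same divisors of $u$. So, with $\nu(u):=\deg u-s(u)$, it suffices to prove that $\Tor^S_q(\af_t,\kk)$ is concentrated in multidegrees with $\nu=q+2$. We use induction on $t$, starting from $\af_0=0$.

We have $\af_t=\af_{t-1}+y_t^2J_t$, where
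\[
J_t=(x_iy_{[i,t-1]}:i\leq t)+(y_i^2:i\leq t-2).
\]
A generator of $\af_{t-1}$ is either a multiple of some $x_iy_{[i,t-1]}$ or a multiple of some $y_i^2$ with $i\leq t-2$. Hence $\af_{t-1}\subseteq J_t$. The generators of these two ideals do not involve $y_t$, so we get an exact sequence
\[
0\to y_t^2\af_{t-1}\to\af_{t-1}\oplus y_t^2J_t\to\af_t\to0 .
\]
The least common multiple of $q+1$ of the listed generators of $J_t$ has $\nu=q+1$. Multiplying a monomial prime to $y_t$ by $y_t^2$ raises $\nu$ by one. By the Taylor resolution, $\Tor_q(y_t^2J_t,\kk)$ therefore has $\nu=q+2$. By induction the same holds for $\Tor_q(\af_{t-1},\kk)$ and $\Tor_{q-1}(y_t^2\af_{t-1},\kk)$. The long exact sequence gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a $k$-splitting $(p_l,u_l)$ of a Betti degree $(p,u)$. Every generator of $\af$ is divisible by a $y$-variable, hence so is every $u_l$. As the $u_l$ are pairwise coprime and $k\geq2$, none of them is divisible by $Y$. Lemma \ref{lem:lower} and \eqref{eq:eps} give $\eps(p,u)=2$, and Lemma \ref{lem:upper} gives $(p,u)=(2r-2,U)$.

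Every generator divisible by $x_i$ is divisible by $y_i$, and the same then holds for the $u_l$. Hence $u_l=u_{C_l}$ for a partition $C_1,\dots,C_k$ of $[r]$. By \eqref{eq:hoch}, \eqref{eq:strands} and Lemma \ref{lem:contr}, each $C_l$ is a singleton. So $k=r$, and Lemma \ref{lem:split} shows that $R$ satisfies $(B_{r-1})$.

Now apply Lemma \ref{lem:system} to $u_j=x_jy_j^2$ and $\phi_j=\{y_j\}$. In $L_{[i,j]}$ the only neighbor of $y_j$ is $y_{j-1}$ if $i<j$, and there is none if $i=j$. In $\Gamma$, the vertex $y_r$ is not adjacent to $y_l$ for $l<r-1$. So the hypotheses hold. The resulting Massey product corresponds to the cochain supported on the single edge $\{y_{r-1},y_r\}$, which generates $\tilde H^1(\Gamma;\kk)\neq0$. Thus the Massey order is $r$.

The Betti degree $(2r-2,U)$ has row $r+2$. By Lemma \ref{lem:upper}, all others have row $\eps+s\leq r+1$, and $R$ has depth at least $2$. This determines the regularity and the projective dimension.
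\end{proof}

Recall that a simplicial complex is \emph{minimally non-Golod} if its Stanley--Reisner ring is not Golod, but becomes Golod when any vertex is deleted.

\begin{corollary}\label{cor:main}
Let $r\geq3$.
\begin{enumerate}
\item There is a graded ring of Massey order $r$ in $2r-2$ variables.
\item There is a minimally non-Golod complex $\Sigma$ of dimension $r+1$ on $3r$ vertices such that $\kk[\Sigma]$ has Massey order $r$, regularity $r+2$ and projective dimension $2r-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), divide $R$ by the two linear forms of Lemma \ref{lem:upper}.

For (2), the polarization of $R$ is the Stanley--Reisner ring of a complex $\Delta$ on $3r$ vertices. Let $\Sigma$ be its $(r+1)$-skeleton. By Lemma \ref{lem:trunc} and its proof, $\kk[\Sigma]$ has Massey order $r$ and regularity $r+2$, which forces $\dim\Sigma=r+1$. Its Betti numbers differ from those of $\kk[\Delta]$ only in row $r+2$, where the homological degree is at most $3r-(r+2)=2r-2$.

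Polarization preserves Betti degrees and coprimality. So the only Betti degree of $\kk[\Delta]$ with a splitting involves all $3r$ vertices. By Lemma \ref{lem:split}, every proper induced subcomplex of $\Delta$ is Golod. By Lemma \ref{lem:trunc}, the same holds for $\Sigma$.
\end{proof}

\section{A bound in terms of the number of variables}\label{sec:vars}

This section extends both the five-variable example of \cite[Theorem 3.1]{Ka} and its minimality \cite[Proposition 5.1]{Ka} to all $r$.

\begin{theorem}\label{thm:vars}
Let $r\geq3$. A monomial ring of Massey order $r$ in $n$ variables exists if and only if $n\geq2r-1$.
\end{theorem}

The construction rests on a way to remove unwanted splittings without adding variables.

\begin{lemma}\label{lem:stretch}
Let $\bfr\subseteq\mf^2$ be a monomial ideal generated by divisors of $gz^N$, where $z$ is a variable, $N\geq1$, and $g$ is a monomial prime to $z$. Then there are $N'\geq1$ and a monomial ideal $\bfr'\subseteq\mf^2$, generated by divisors of $gz^{N'}$, with these properties:
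\begin{enumerate}
\item $L_{\bfr'}(w)=L_\bfr(w)$ and $L_{\bfr'}(wz^{N'})=L_\bfr(wz^N)$ for all monomials $w$ prime to $z$.
\item If a Betti degree $(p,u)$ of $S/\bfr'$ has a splitting, then the exponent of $z$ in $u$ is $0$ or $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ be the polynomial ring in the other variables. Write $\bfr=\bigoplus_jI_jz^j$ with ideals $I_0\subseteq I_1\subseteq\cdots$ of $S'$. Each $I_j$ is generated by divisors of $g$.

Put $J_0=J_1=I_0$. As long as $J_j\neq I_{N-1}$, choose a divisor $f$ of $g$ in $I_{N-1}\setminus J_j$ that is maximal under divisibility, and put $J_{j+1}=J_j+(f)$. We claim that $J_j:f$ is generated by the variables $v$ with $vf\mid g$. These lie in $J_j:f$ by maximality. If $w$ is a monomial in the remaining variables and $wf\in J_j$, then $f=\gcd(wf,g)\in J_j$, which is false. So $J_{j+1}/J_j$ is a shifted quotient of $S'$ by variables, and it has a linear resolution.

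The process stops with $J_{N'-1}=I_{N-1}$ for some $N'\geq2$. Put $J_j=I_N$ for $j\geq N'$, and $\bfr'=\bigoplus_jJ_jz^j$. This ideal lies in $\mf^2$ because $J_1=I_0$. Property (1) holds because $L_\bfr(w)$ depends only on $I_0$, and $L_\bfr(wz^N)$ depends only on $I_{N-1}$ and $I_N$.

For $j\geq1$, the part of $K_{S/\bfr'}$ of degree $j$ in $z$ is the mapping cone of the surjection $K_{S'/J_{j-1}}\to K_{S'/J_j}$. Its $p$-th homology is $\Tor^{S'}_{p-1}(J_j/J_{j-1},\kk)\,z^j$. So for a fixed $j\notin\{0,N'\}$, all Betti degrees with $z$-exponent $j$ lie in the same row. In a splitting of one of them, one factor would have the same $z$-exponent and, by \eqref{eq:deg}, a smaller row. This is impossible, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:allvars}
Let $\bfr\subseteq\mf^2$ be a monomial ideal in whose generators all exponents are at most $2$. Then there are a monomial ideal $\cf\subseteq\mf^2$ and exponents $N_v\geq1$ such that the monomials $w_V:=\prod_{v\in V}v^{N_v}$ satisfy:
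\begin{enumerate}
\item $L_\cf(w_V)=L_\bfr(m_V^2)$ for every set $V$ of variables.
\item Every multidegree occurring in a splitting for $S/\cf$ is of the form $w_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:stretch} to each variable in turn, with $N=2$. This gives (1). In each step, all $z$-exponents in a splitting for $\bfr'$ are $0$ or $N'$. By Lemma \ref{lem:stretch}(1) and \eqref{eq:hoch}, replacing $z^{N'}$ by $z^N$ turns it into a splitting for $\bfr$. So the restrictions on the variables treated earlier persist, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vars}]
\emph{Necessity.} Let $S/\af$ have Massey order $r$, and take an $r$-splitting $(p_l,u_l)$ of some $(p,u)$. Suppose that two of the $u_l$ are pure powers, say $v^a$ and $w^b$. Then these are generators of $\af$. By $(B_2)$, the product of the cycles $v^{a-1}e_v$ and $w^{b-1}e_w$ is a boundary. Since $K_R$ has no element of homological degree $3$ in multidegree $v^aw^b$, this product is zero. So $v^{a-1}w^{b-1}\in\af$. But then $L(u)$ is void, a contradiction. Hence at most one of the pairwise coprime monomials $u_l$ involves only one variable, and $n\geq2r-1$.

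\emph{Sufficiency.} Extra variables do not affect the Massey order, so let $n=2r-1$. Divide the variables into blocks $V_i=\{x_i,y_i\}$ for $i<r$ and $V_r=\{z\}$, and put $V_C=\bigcup_{i\in C}V_i$. For $\emptyset\neq C\subseteq[r]$ define a simplicial complex $M_C$ of subsets of $V_C$ as follows.
\begin{itemize}
\item If $r\notin C$, then $M_C=L_C$.
\item If $r\in C\neq[r]$, then $M_C$ is the full simplex on $V_C\cap\{x_1,y_{r-1}\}$ if this set is nonempty, and on $\{x_i:i\in C\setminus\{r\}\}$ otherwise. In particular $M_{\{r\}}=\{\emptyset\}$.
\item $M_{[r]}$ consists of the two isolated points $x_1$ and $y_{r-1}$.
\end{itemize}
By Lemma \ref{lem:contr}, $M_C$ is contractible for $1<\#C<r$. We claim that
\begin{equation}\label{eq:compat}
\text{if }C\subsetneq D,\ \sigma\in M_D\text{ and }\sigma\subseteq V_C,\text{ then }\sigma\in M_C .
\end{equation}
For $r\notin D$ this holds because non-edges of $L_C$ are non-edges of $L_D$. Let $r\in D$. If $D$ contains neither $1$ nor $r-1$, then $\sigma$ consists of $x$-variables, and these span a face of $M_C$. Otherwise $\sigma\subseteq\{x_1,y_{r-1}\}$. Then $\sigma\in M_C$ unless $\sigma=\{x_1,y_{r-1}\}$ and $C=[r-1]$. In that case $D=[r]$, which contradicts $\sigma\in M_D$. This proves \eqref{eq:compat}.

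Now put
\[
\bfr=\bigl(m_{V_C}m_\tau\;:\;\emptyset\neq C\subseteq[r],\ \tau\subseteq V_C,\ \tau\notin M_C\bigr)\subseteq\mf^2 .
\]
By \eqref{eq:compat} we have $L_\bfr(m_{V_C}^2)=M_C$. The support of every generator of $\bfr$ is a union of blocks, so the same is true for every Betti degree of $S/\bfr$.

Let $\cf$ be given by Lemma \ref{lem:allvars}. By that lemma and \eqref{eq:hoch}, every multidegree in a splitting for $S/\cf$ is of the form $w_{V_C}$ with $M_C$ not acyclic. So $\#C=1$ or $C=[r]$. Thus every splitting has exactly $r$ factors, and $S/\cf$ satisfies $(B_{r-1})$.

Finally, apply Lemma \ref{lem:system} to $\cf$, with $u_j=w_{V_j}$, with $\phi_j=\{y_j\}$ for $j<r$, and with $\phi_r=\emptyset$. Here $L_\cf(u_{ij})=M_{[i,j]}$. For $j<r$, hypothesis (1) was checked in the proof of Theorem \ref{thm:main}. For $j=r$ it holds because $M_{\{r\}}=\{\emptyset\}$ and $M_{[i,r]}$ is the single point $y_{r-1}$ for $1<i<r$. Hypothesis (2) is clear. The resulting Massey product corresponds to the cochain supported on the point $y_{r-1}$, which is nonzero in $\tilde H^0(M_{[r]};\kk)$.
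\end{proof}

\section{Koszul algebras of regularity two}\label{sec:koszul}

A positive answer to \cite[Question 6.1]{Ka} would imply that a graded ring of regularity at most $4$ is Golod once it satisfies $(B_2)$. In fact no condition $(B_r)$ suffices, even in regularity two.

\begin{theorem}\label{thm:koszul}
For every $r\geq3$ there is a Koszul algebra $R$ of regularity $2$ and Massey order $r$. The ring $R/\mf^3R$ also has Massey order $r$.
\end{theorem}

Put $b=2r-2$ and $Q_0=\kk[x]/(x^2)$. Let $X$ be the complex of free $Q_0$-modules with
\[
X_i=Q_0f_i\quad(1\leq i\leq b),\qquad \deg f_i=i+1,\qquad df_i=xf_{i-1},\qquad f_0:=0 .
\]
The Massey product will come from $X$. We first replace $X$ by a module, at the cost of terms with linear resolutions.

We say that a graded module $N$ over a polynomial ring \emph{has rows in} a set $I$ if $\Tor_p(N,\kk)_q=0$ for $q-p\notin I$. This is unchanged when we adjoin a variable to both the ring and the module. If $N$ has rows in $\{c,c+1\}$, then $N_{\geq c+1}$ has rows in $\{c+1\}$. Indeed, its Koszul complex is the part of that of $N$ in the rows $\geq c+1$. For modules over $Q_0[y_1,\dots,y_b]$, rows are always taken over $\kk[x,y_1,\dots,y_b]$. For example, $X_i$ has rows in $\{i+1,i+2\}$.

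\begin{lemma}\label{lem:lowering}
Over $Q=Q_0[y_1,\dots,y_b]$ there are a complex $G$ of finitely generated graded modules and a subcomplex $P$ such that
\begin{enumerate}
\item $G/P\cong X\otimes_{Q_0}Q$,
\item $P_i$ has rows in $\{i+1\}$, and $P_i=0$ unless $0\leq i<b$,
\item $H_i(G)=0$ for $i\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By descending induction on $s=b,\dots,0$, we construct $P\subseteq G$ over $Q_0[y_{s+1},\dots,y_b]$ satisfying (1), (2) and the following conditions: $P_i=0$ for $i<s$, $H_i(G)=0$ for $i>s$, and $N:=\coker(G_{s+1}\to G_s)$ has rows in $\{s+1,s+2\}$. For $s=b$ take $G=X$ and $P=0$.

Given such a pair with $s\geq1$, adjoin the variable $y_s$ to the ring and to all modules, keeping the notation. Put
\[
P_{s-1}:=N_{\geq s+2}(2).
\]
This module has rows in $\{s\}$. Multiplication by $y_s^2$ is an injective map $\iota\colon N\to P_{s-1}$ of degree zero. Replace $G_{s-1}$ by $G_{s-1}\oplus P_{s-1}$. Let the differential vanish on $P_{s-1}$, and give the differential of $G_s$ the additional component $G_s\to N\xrightarrow{\iota}P_{s-1}$.

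The result is a complex with subcomplex $P$, and the quotient $G/P$ is unchanged. Since $\iota$ is injective, the new complex has $H_s=0$. The new cokernel $N'$ fits into an exact sequence
\[
0\to N\to G_{s-1}\oplus P_{s-1}\to N'\to0,
\]
where the old term $G_{s-1}$ is extended from $X_{s-1}$. By the long exact sequence of Tor, $N'$ has rows in $\{s,s+1\}$.
\end{proof}

Let $M=H_0(G)$, and let $R=Q\ltimes M$ be the trivial extension. The module $G_0=P_0$ is generated in degree $1$, and $G_1$ lives in degrees at least $2$. So $R$ is standard graded. Its variables are $x,y_1,\dots,y_b$ and a basis $t_1,\dots,t_c$ of $M_1=(P_0)_1$.

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
\emph{Step 1: $R$ is Koszul.} The algebra $Q$ is Koszul. A $Q$-module with a linear resolution over the polynomial ring has a linear resolution over $Q$ \cite{AE}. Hence $\Tor^Q_p(G_i,\kk)$ is concentrated in degree $p+i+1$, and so $\Tor_p^Q(M,\kk)$ is concentrated in degree $p+1$. The graded form of Gulliksen's formula \cite{Gu} for Poincar\'e series, $P^R_\kk=P^Q_\kk/(1-tP^Q_M)$, now shows that $\kk$ has a linear resolution over $R$.

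\emph{Step 2: a small model.} The map $Q\ltimes G\to R$ is a quasi-isomorphism of DGAs. So $K_R$ is quasi-isomorphic to
\[
A:=(Q\ltimes G)\otimes\Lambda,
\]
where $\Lambda$ is the exterior algebra on $e,e_{y_i},e_{t_i}$, with $de=x$, $de_{y_i}=y_i$ and $de_{t_i}=t_i$. Put
\[
\Omega:=(Q_0\ltimes X)\otimes\Lambda(e),\qquad E:=\Lambda(e_{t_1},\dots,e_{t_c}),
\]
where $E$ has zero differential. Sending $P$, the $y_i$ and the $e_{y_i}$ to zero defines a map of DGAs $\pi\colon A\to\Omega\otimes E$.

The quotient of $A$ by the DG ideal $P\otimes\Lambda$ is the tensor product of $\Omega\otimes E$ with the Koszul complex of $\kk[y_1,\dots,y_b]$. So it maps quasi-isomorphically onto $\Omega\otimes E$. The $t_i$ annihilate $P$, and $P_i$ sits in homological degree $i$ with rows in $\{i+1\}$. Filtering $P$ by homological degree, we see that the homology of $P\otimes\Lambda$ is concentrated in row $1$. The long exact sequence yields:
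\begin{equation}\label{eq:pi}
H(\pi)\text{ is surjective in row $1$ and bijective in all rows }\geq2 .
\end{equation}

Row $1$ of $\Omega$ has the basis $x,xe,f_i,f_ie$. Row $2$ has the basis $xf_i,xf_ie$, and there are no higher rows. We have
\begin{equation}\label{eq:d}
df_i=xf_{i-1},\qquad d(f_ie)=xf_{i-1}e+(-1)^ixf_i .
\end{equation}
Grade $\Omega\otimes E$ by \emph{weight}, meaning the homological degree of the factor in $\Omega$. The differential lowers the weight by one. From \eqref{eq:d} and $X\cdot X=0$ we read off:
\begin{itemize}
\item[(i)] Cycles in row $1$ have weight at most $2$.
\item[(ii)] Elements of row $2$ of weight less than $b$ are boundaries, whereas the cycle $xf_{b-1}e$ is not a boundary.
\item[(iii)] The product of two elements of row $1$ of weight at most $w$ has weight at most $w+1$.
\end{itemize}
By \eqref{eq:pi} and (ii), $\reg R=2$.

\emph{Step 3: $(B_{r-1})$ holds.} Suppose that $A$ has Massey order $k<r$, and take a defining system $(a_{ij})$ as in Lemma \ref{lem:hom}. By \eqref{eq:deg} and $\reg R=2$, all $a_{ij}$ lie in row $1$ and the value lies in row $2$.

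We claim that $\pi(a_{ij})$ has weight at most $2(j-i)+2$. For $i=j$ this is (i). For $i<j$, induction and (iii) show that $d\pi(a_{ij})$ has weight at most $2(j-i)+1$. So the components of $\pi(a_{ij})$ of weight above $2(j-i)+2$ are cycles, and they vanish by (i).

By the claim and (iii), the image of $\sum_l\bar a_{1l}a_{l+1,k}$ has weight at most $2k-1<b$. It is a boundary by (ii). By \eqref{eq:pi} the value is zero, a contradiction.

\emph{Step 4: $(B_r)$ fails.} Let $\pi'\colon A\to\Omega$ be $\pi$ followed by the augmentation of $E$. By \eqref{eq:pi} there is a cycle $a_{rr}\in A$, of row $1$ and homological degree $1$, whose image in $\Omega$ is homologous to $f_1$. The only boundaries in row $1$ of $\Omega$ are the multiples of $x$, so $\pi'(a_{rr})=f_1$.

Put $a_{ii}=xe$ for $i<r$, and $a_{ij}=0$ for $i<j<r$. By $(B_{r-1})$ we can successively choose homogeneous elements $a_{ir}$, for $i=r-1,\dots,2$, with $da_{ir}=xe\cdot a_{i+1,r}$. This is a defining system.

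For these $i$, the element $\pi'(a_{ir})$ has row $1$ and homological degree $w=2(r-i)+1$. So it equals $\alpha f_w+\beta f_{w-1}e$ for some scalars $\alpha,\beta$. We show by descending induction that $\alpha=\pm1$. The induction hypothesis, or $\pi'(a_{rr})=f_1$, gives $d\pi'(a_{ir})=\pm xf_{w-2}e$. Comparing with \eqref{eq:d} gives $\beta=\pm1$ and $\alpha=\pm\beta$.

The value of the system is the class of $xe\cdot a_{2r}$. It maps to the class of $\pm xf_{b-1}e$, which is nonzero by (ii). So $R$ has Massey order $r$. The statement about $R/\mf^3R$ follows from Lemma \ref{lem:trunc}.
\end{proof}

\section{Remarks and Questions}\label{sec:remarks}

\subsection{The optimal Golod criteria}
We can now assemble the table from the introduction.

\begin{proof}[Proof of Theorem \ref{thm:all}]
All listed values are attained, by Theorems \ref{thm:main}, \ref{thm:vars} and \ref{thm:koszul} and Corollary \ref{cor:main}. It remains to see that they are lower bounds.

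Let $R$ have Massey order $r$. Lemma \ref{lem:hom} and \eqref{eq:deg} give $n\geq\pdim_SR\geq2r-2$ and $\reg R\geq2$. If $R$ is monomial, then $n\geq2r-1$ by Theorem \ref{thm:vars}, and $\reg R\geq r+2$ by Theorem \ref{thm:kat}. If $R=\kk[\Delta]$, then $\dim\Delta\geq\reg R-1\geq r+1$. In this case the $r$ classes in Lemma \ref{lem:split} have squarefree, pairwise coprime multidegrees. By Theorem \ref{thm:kat}, each of them has degree at least $3$. Hence $n\geq3r$.
\end{proof}

In other words, each of the following conditions implies that $R$ is Golod, and in none of them can the index be lowered when it is at least $3$:
\begin{itemize}
\item $(B_{\lfloor n/2\rfloor+1})$, for a graded ring in $n$ variables;
\item $(B_{\lceil n/2\rceil})$, for a monomial ring in $n\geq3$ variables;
\item $(B_{\lfloor n/3\rfloor})$, for a Stanley--Reisner ring on $n\geq6$ vertices;
\item $(B_{\reg R-2})$, for a monomial ring with $\reg R\geq4$.
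\end{itemize}
The sufficiency of the first and the last condition is due to Katth\"an \cite[Proposition 6.2 and Theorem 4.1]{Ka}. The other two improve the corresponding criteria in \cite[Proposition 6.2]{Ka}.

\subsection{The number of generators}
The argument in \cite[Proposition 5.1]{Ka} shows that a monomial ideal of Massey order $r\geq3$ has at least $\binom{r+1}{2}$ generators. The ideal of Theorem \ref{thm:main} needs only one generator for each non-edge of $\Gamma$, so $r(2r-3)$ generators suffice. The least number of generators therefore grows quadratically in $r$. We have not determined it exactly.

Katth\"an's ideal has eight generators, five variables and regularity five, so for $r=3$ it minimizes all three at once. For larger $r$ we use different monomial ideals to minimize the regularity and the number of variables.

\begin{question}
Let $r\geq4$. What is the least number of generators of a monomial ideal of Massey order $r$? Is there such an ideal in $2r-1$ variables whose quotient has regularity $r+2$?
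\end{question}

\end{document}
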